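\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,booktabs,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{data}{Data}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\vd}{\,\mathrm{d}}

\begin{document}

\title{Locating the threshold of a diffusion from noisy observations}
\author{Claude}
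\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the level at which the volatility of a one-dimensional diffusion
jumps. The data are $n$ equally spaced observations on a fixed time interval,
corrupted by Gaussian noise of standard deviation $\tau$. The drift and the two
branches of the volatility are unknown functions, and the model contains the
drifted Oscillating Brownian motion.

We prove that the minimax rate is
\[
\max\bigl\{n^{-1},\ \tau^{1/2}n^{-1/2},\ \tau^{3/4}n^{-3/8}\bigr\},
\]
with no logarithmic factor. For a constant noise level it equals $n^{-3/8}$. The
threshold is thus located more accurately than the position of the process
itself, and faster than a volatility parameter can be estimated.

One estimator attains the rate in the three regimes. When $n\tau\to\infty$, it is
asymptotically mixed normal and yields confidence intervals. The lower bound
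comes from a coupling which translates the path only while it is close to the
threshold.
\end{abstract}

\noindent\textbf{AMS 2020:} primary: 62M05; secondary: 62C20; 60J60; 60J55.

\section{Introduction}

Let $\xi$ solve the stochastic differential equation
\begin{equation}\label{eq:sde}
\xi_t=x_0+\int_0^t\sigma(\xi_s)\vd W_s+\int_0^t b_s\vd s,\qquad t\in[0,1],
\end{equation}
where $\sigma$ is regular on each side of a level $r$ and jumps at $r$. If the
volatility and the drift take one value above $r$ and another one below, $\xi$ is
the \emph{drifted Oscillating Brownian motion} of \cite{LP20}. Our subject is the
estimation of the \emph{threshold} $r$ from the noisy observations
\begin{equation}\label{eq:obs}
Y_i=\xi_{i/n}+\tau\varepsilon_i,\qquad i=0,\dots,n.
\end{equation}

Threshold diffusions are continuous time counterparts of the threshold
autoregressive models \cite{tong}. In finance, a jump of the volatility at a price
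level describes the leverage effect \cite{LP19}. In physics, it describes an
interface between two media. In both fields the level is seldom known. Besides,
positions recorded at high frequency carry errors, due to the market
microstructure or to the tracking device.

In \cite{LP20}, A.~Lejay and P.~Pigato obtain the long time behavior of the
maximum likelihood estimator of the drift in every regime of the process. They
estimate the two volatilities in \cite{LP18}. In \cite{MP}, S.~Mazzonetto and
P.~Pigato treat piecewise affine drifts from discrete data. These limit theorems
take the threshold as given and the observations as exact.

In \cite{kut} and \cite{SC}, Y.~Kutoyants, and F.~Su and K.-S.~Chan, estimate a
threshold in the drift of an ergodic diffusion observed continuously. For a
threshold in the volatility, the closest work to ours is that of J.~Brutsche and
A.~Rohde \cite{BR}. For the Oscillating Brownian motion observed without noise,
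they prove that the maximum likelihood estimator of $r$ converges at rate $1/n$,
with a limit of Poisson type; see also \cite{BHR} for a null recurrent setting.
This rate is due to a jump of the transition density, which any Gaussian noise
smooths out.

In \cite{GJ}, A.~Gloter and J.~Jacod show that a constant noise level slows the
optimal rate for a regular volatility parameter from $n^{-1/2}$ to $n^{-1/4}$.
Change points \emph{in time} of the volatility under noise are studied in
\cite{BM}. A threshold in space is a different object, because the process
crosses it infinitely often and the noise hides the crossings. We know of no
earlier result on its estimation from \eqref{eq:obs}.

In the present paper, we determine the optimal rate for every noise level
$\tau=\tau_n=o(\sqrt n)$. It is
\begin{equation}\label{eq:rate}
\delta_n:=\max\Bigl\{\frac1n,\ \sqrt{\frac{\tau}{n}},\ \frac{\tau^{3/4}}{n^{3/8}}\Bigr\}.
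\end{equation}
Our estimator attains $\delta_n$ without knowledge of $\sigma$ or $b$. No estimator
does better, even if $b=0$ and $\sigma$ takes two known values. The three regimes
are listed in Table~\ref{tab}. Note that the rate $1/n$ is lost as soon as
$\tau\gg1/n$, when the noise is still much smaller than one increment of $\xi$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
& noise level & block duration $\Delta$ & resolution $h$ & rate $\delta_n$\\
\midrule
\textbf{(R1)} & $\tau\le n^{-1}$ & $n^{-1}$ & $n^{-1}$ & $n^{-1}$\\
\textbf{(R2)} & $n^{-1}<\tau\le n^{-1/2}$ & $n^{-1}$ & $\tau$ & $\tau^{1/2}n^{-1/2}$\\
\textbf{(R3)} & $n^{-1/2}<\tau$ & $\asymp\tau n^{-1/2}$ & $\asymp\tau^{1/2}n^{-1/4}$ & $\tau^{3/4}n^{-3/8}$\\
\bottomrule
\end{tabular}
\caption{\label{tab}The three regimes. In each of them $\delta_n\asymp\sqrt{h\Delta}$.}
\end{table}

The estimator uses the occupation density of $\xi$. This density is the product of
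$\sigma^{-2}$ and the local time, so it has an edge at $r$. After averaging the data
over blocks of duration $\Delta$, the edge is blurred over a width $h$. About
$h/\Delta$ blocks fall within this width, which suggests the accuracy
$h/\sqrt{h/\Delta}$. In Case~\textbf{R3} there is a further difficulty. The two sides
are blurred unequally, and the apparent edge is displaced by an amount of order
$h\gg\delta_n$. We remove this displacement by means of a weak error bound for
diffusions with discontinuous coefficients.

Several ingredients are borrowed. Block averages are the pre-averaging device of
\cite{JLMPV}. Locating an edge by the extremum of a kernel derivative is classical
\cite{mueller,GTZ}, and so is following it from coarse to fine scales
\cite{bergholm}. The passage from \textbf{R1} to \textbf{R2} parallels the smooth
change point of a Poisson intensity in \cite{AD}. Our bound on Riemann sums uses
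the spectral method, as in \cite{AC}. Finally, the lower bound uses an adapted shift
of finite energy which is completed before a boundary is hit, an idea that
A.~Thalmaier and F.-Y.~Wang \cite{TW} use for gradient estimates.

The optimality proved here concerns the rate. We do not identify the best
asymptotic variance.

\bigskip
\noindent\textbf{Outline.} Section~\ref{sec:est} defines the estimator, and
Section~\ref{sec:main} states the results. Section~\ref{sec:aux} gathers estimates on
sums over blocks. The behavior of the estimator is established in
Section~\ref{sec:proofs}, and the lower bound in Section~\ref{sec:lower}.

\section{The estimator of the threshold}\label{sec:est}

\subsection{The model and the observations}

We fix a constant $A\ge2$ and set
\[
\cP:=\bigl\{(s_-,s_+)\in[1/A,A]^2:\ |s_+-s_-|\ge1/A\bigr\}.
\]
The class $\fM$ consists of the solutions to \eqref{eq:sde} such that
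\begin{itemize}[noitemsep]
\item $x_0\in\RR$, $r\in[-A,A]$, and $b$ is progressively measurable with $|b|\le A$;
\item $\sigma$ takes its values in $[1/A,A]$, and is $A$-Lipschitz on $(-\infty,r)$ and on
$[r,\infty)$;
\item the one-sided limits $\sigma_\pm:=\sigma(r\pm)$ satisfy $(\sigma_-,\sigma_+)\in\cP$.
\end{itemize}

\begin{data}
We observe \eqref{eq:obs}, where the $\varepsilon_i$ are independent unit Gaussian
variables, independent of $\xi$. The noise level $\tau=\tau_n\ge0$ is known, and
$\tau=o(\sqrt n)$.
\end{data}

\begin{notation}
We write $m:=\sigma^{-2}$ and $\gamma:=\sigma_+^{-2}-\sigma_-^{-2}$, so that
$|\gamma|\ge A^{-4}$. The local time of $\xi$ at the level $x$ is $L^x_t$, and
$L:=L^r_1$.
\end{notation}

Almost surely, $L>0$ if and only if the path crosses $r$. The threshold can be
recovered only on this event.

\subsection{Block averages}

Let
\[
k:=\max\{1,\lceil\tau\sqrt n\rceil\},\qquad \Delta:=\frac kn,\qquad
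h:=\max\Bigl\{\frac1n,\frac{\tau}{\sqrt k}\Bigr\},\qquad J:=\lfloor1/\Delta\rfloor .
\]
We have $k\ge2$ exactly in Case~\textbf{R3}, and then $k\le2\tau\sqrt n$. Hence
$\Delta\to0$ and, for $n$ large,
\begin{equation}\label{eq:scales}
\Delta\le h\le\sqrt\Delta,\qquad \sqrt\Delta\le2h\ \text{ if }k\ge2,\qquad
\sqrt{h\Delta}\asymp\delta_n .
\end{equation}
For $0\le j<J$, a function $\phi$, a scale $s>0$ and a level $\rho$, we define
\[
\bY_j:=\frac1k\sum_{i=0}^{k-1}Y_{jk+i}
\qquad\text{and}\qquad
S_s(\phi,\rho):=\frac\Delta s\sum_{j=0}^{J-1}\phi\Bigl(\frac{\bY_j-\rho}{s}\Bigr).
\]
We use the smooth even kernel $K(x):=\exp(-x^2/(1-x^2))\ind{|x|<1}$. The final
bandwidth is $H:=M_0h$, where the constant $M_0\ge1$ depends only on $A$ and is fixed
in Section~\ref{sec:profile}.

\subsection{Construction of the estimator}

\emph{Step 1: the apparent edge.} Let $\bar l$ be the smallest integer such that
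$2^{\bar l}H\ge\Delta^{1/8}$, and let $s_l:=2^{\bar l-l}H$ for $0\le l\le\bar l$. We
define $\rho_l$ as the smallest maximizer of $|S_{s_l}(K',\cdot)|$ on $[-A,A]$ if $l=0$,
and on $[\rho_{l-1}-s_l,\rho_{l-1}+s_l]$ if $l\ge1$. We set $\rho_*:=\rho_{\bar l}$.

\smallskip
\emph{Step 2: the two volatilities} (only if $k\ge2$). Let $s_*:=h^{2/3}$, let
$\bar\rho$ be a point of $(s_*/10)\mathbb Z$ nearest to $\rho_*$, and let
$I_\pm:=\bar\rho\pm[s_*,2s_*]$. With $c_k:=(2k^2+1)/(3k^2)$, we compute
\begin{equation}\label{eq:vol}
v_\pm:=\frac{\sum_{j<J-2}\ind{\bY_j\in I_\pm}Q_j}{c_k\Delta\sum_{j<J-2}\ind{\bY_j\in I_\pm}},
\qquad Q_j:=(\bY_{j+2}-\bY_{j+1})^2-\frac{2\tau^2}{k},
\end{equation}
where $0/0:=0$. Let $(\hat\sigma_-,\hat\sigma_+)$ be a point of $\cP$ nearest to
$(|v_-|^{1/2},|v_+|^{1/2})$.

\smallskip
\emph{Step 3: the displacement.} For $(\tilde\sigma_-,\tilde\sigma_+)\in\cP$, let
$\tilde\sigma$ equal $\tilde\sigma_-$ on $(-\infty,0)$ and $\tilde\sigma_+$ on
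$[0,\infty)$. Let $\tilde\EE_x$ be the expectation when $\xi$ is the driftless
Oscillating Brownian motion with volatility $\tilde\sigma$, started at $x$. The function
\begin{equation}\label{eq:frozen}
\tilde f(u):=\frac1H\int_\RR\tilde\EE_x\Bigl[K''\Bigl(\frac{\bY_0}{H}-u\Bigr)\Bigr]
\frac{\mathrm dx}{\tilde\sigma(x)^2}
\end{equation}
does not depend on the data. For $n$ large it has a unique zero in $[-1/10,1/10]$
(Section~\ref{sec:profile}). If $k\ge2$, let $\hat u$ be this zero for
$(\hat\sigma_-,\hat\sigma_+)$. If $k=1$, the zero is always $0$ by symmetry, and we set
$\hat u:=0$. The estimator is
\[
\hat r:=\rho_*-H\hat u .
\]

To obtain a standard error, we cut $\{1,\dots,J-1\}$ into consecutive batches $\cB$ of
$q:=\lceil\Delta^{-1/2}\rceil$ indices, the last one being possibly shorter. We set
\[
\hat V:=\sum_{\cB}\Bigl(\Delta\sum_{j\in\cB}K''\Bigl(\frac{\bY_j-\rho_*}{H}\Bigr)\Bigr)^2
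\qquad\text{and}\qquad
\hat e:=\frac{\hat V^{1/2}}{|S_H(K''',\rho_*)|}.
\]

\section{Asymptotic behavior of the estimator}\label{sec:main}

The first two theorems show that $\delta_n$ is the minimax rate.

\begin{theorem}[Rate of convergence]\label{thm:upper}
For every $\lambda>0$,
\[
\lim_{M\to\infty}\ \limsup_{n\to\infty}\ \sup_{\fM}\
\PP\bigl(|\hat r-r|>M\delta_n,\ L\ge\lambda\bigr)=0 .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
Fix $r$, $x_0\ne r$ and $(\sigma_-,\sigma_+)\in\cP$. Under $\PP_{r'}$, let $b=0$ and
$\sigma=\sigma_-\ind{(-\infty,r')}+\sigma_+\ind{[r',\infty)}$. Let $\mathsf Q_{r'}$ be the
law of $(Y_0,\dots,Y_n,L_1^{r'})$ under $\PP_{r'}$. There is a constant $C$ such that,
for $n$ large and $0<\delta\le\delta_n$, the total variation distance satisfies
\begin{equation}\label{eq:tv}
\|\mathsf Q_r-\mathsf Q_{r+\delta}\|_{\mathrm{TV}}\le C\sqrt{\delta/\delta_n}.
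\end{equation}
In particular, for every $\lambda>0$ there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\tilde r}\ \max_{r'\in\{r,\,r+2c\delta_n\}}
\PP_{r'}\bigl(|\tilde r-r'|\ge c\delta_n,\ L^{r'}_1\ge\lambda\bigr)
\ge\frac14\,\PP_r(L\ge\lambda),
\]
where the infimum is over all estimators.
\end{theorem}

When $n\tau\to\infty$, the limit is mixed normal, in contrast with the limit of
Poisson type found in \cite{BR} for $\tau=0$.

\begin{theorem}[Limit law; Cases \textbf{R2} and \textbf{R3}]\label{thm:clt}
Assume that $n\tau\to\infty$, and fix a model in $\fM$. There is a deterministic sequence
$(\kappa_n)$, bounded away from $0$ and $\infty$, such that on $\{L>0\}$,
\[
\frac{\hat r-r}{\kappa_n\delta_n}\longrightarrow\frac{\cN}{\sqrt L}
\qquad\text{and}\qquad
\frac{\hat r-r}{\hat e}\longrightarrow\cN .
\]
The convergences are stable in law with respect to the $\sigma$-algebra generated by
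$\xi$, and $\cN$ is a unit Gaussian variable independent of $\xi$.
\end{theorem}

\begin{remark}
Let $z_\alpha$ satisfy $\PP(|\cN|>z_\alpha)=\alpha$. Given that the path crosses the
threshold, the interval $\hat r\pm z_\alpha\hat e$ covers $r$ with asymptotic
probability $1-\alpha$, and its length is of the optimal order. This also provides a
test of a prescribed value of $r$.
\end{remark}

\section{Auxiliary tools}\label{sec:aux}

In Sections~\ref{sec:aux} and~\ref{sec:proofs}, $n$ is large. The positive constants
$C$ and $c$ depend only on $A$ and on the test functions. We write $X\lesssim Y$ for
$X\le CY$.

\subsection{The driftless process}

By the Girsanov theorem, the law of $\xi$ has a density with respect to its law for
$b=0$, and the second moment of this density is at most $e^{A^4}$. The noise is
independent of $\xi$. It is therefore enough to prove Theorems~\ref{thm:upper}
and~\ref{thm:clt} when $b=0$, which we now assume.

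Then $\xi$ is the unique strong solution \cite{legall}. Its semigroup $(P_t)$ has the
generator $\cL=\frac12\sigma^2\partial_x^2$. It is self-adjoint in $L^2(m\vd x)$, with
Dirichlet form $\frac12\int(w')^2\vd x$. We use three standard facts.
\begin{enumerate}[label=(F\arabic*),noitemsep]
\item For any starting point, $\xi_t$ has a density bounded by $C/\sqrt t$. This follows
from the Nash inequality \cite[Section~2.4]{davies}, since $A^{-2}\le m\le A^2$.
\item $\PP_x(\sup_{s\le t}|\xi_s-x|\ge z)\le2\exp(-z^2/(2A^2t))$.
\item $\int_0^tg(\xi_s)\vd s=\int gm\,L_t^x\vd x$. For $t\le1$ and $p\ge1$, one has
$\EE|L^x_t|^p\le C_p$ and $\EE|L^x_t-L^y_t|^p\le C_p|x-y|^{p/2}$
\cite[Section~VI.1]{RY}.
\end{enumerate}
We realize the noise as $\varepsilon_i=\sqrt n(B_{(i+1)/n}-B_{i/n})$, with $B$ a
Brownian motion independent of $W$. Let $\cG_j$ be generated by $(W,B)$ up to the time
$j\Delta$. Then $\bY_j$ is $\cG_{j+1}$-measurable.

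If $k=1$, then $\bY_0=\xi_0+\tau\varepsilon_0$. If $k\ge2$, then $\sqrt\Delta\le2h$.
In both cases, (F2) gives
\begin{equation}\label{eq:tail}
\PP_x(|\bY_0-x|\ge zh)\le Ce^{-cz^2}.
\end{equation}
By (F2) and a union bound, with probability tending to one,
\begin{equation}\label{eq:unif}
|\bY_j-\xi_t|\le\Delta^{2/5}\qquad\text{for all $j<J$ and }t\in[j\Delta,(j+1)\Delta].
\end{equation}

\subsection{Sums over blocks}

A \emph{block functional} is a sequence
$\Phi_j=\Phi\bigl((\xi_{j\Delta+t})_{t\le\Delta},(\varepsilon_{jk+i})_{i<k}\bigr)$, with
the same measurable map $\Phi$ for all $j$.

\begin{lemma}\label{lem:sum}
Let $|\Phi|\le1$, $G(x):=\EE_x\Phi_0$ and $G_2(x):=\EE_x\Phi_0^2$. If $G_2$ is
integrable, then for $t\le1$,
\[
\EE\Bigl|\Delta\sum_{j<\lfloor t/\Delta\rfloor}\Phi_j-\int Gm\,L^x_t\vd x\Bigr|^2
\lesssim\Delta\int G_2\vd x+\Delta^2 .
\]
\end{lemma}

\begin{proof}
The function $\psi(y):=(1-e^{-y})^{-1}-y^{-1}$ maps $(0,\infty)$ into $[1/2,1]$. By the
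spectral theorem, $U:=\psi(-\Delta\cL)G$ satisfies
\[
\int U^2\lesssim\int G^2\le\int G_2
\qquad\text{and}\qquad
U-P_\Delta U=G-\frac1\Delta\int_0^\Delta P_sG\vd s\quad\text{a.e.}
\]
For $j\ge1$ the variable $\xi_{j\Delta}$ has a density. Hence
\begin{equation}\label{eq:zetaprime}
\zeta_j':=\Delta\Phi_j-\int_{j\Delta}^{(j+1)\Delta}G(\xi_s)\vd s
+\Delta U(\xi_{(j+1)\Delta})-\Delta U(\xi_{j\Delta})
\end{equation}
is $\cG_{j+1}$-measurable and centered given $\cG_j$. By (F1),
$\EE|\zeta'_j|^2\lesssim\Delta^2(j\Delta)^{-1/2}\int G_2$. The sum of these bounds is at
most $C\Delta\int G_2$. The terms in $U$ telescope, and the two remaining ones have
second moments at most $C\Delta^{3/2}\int G_2$. The first block and the last incomplete
one contribute at most $3\Delta$. We conclude with the occupation formula in (F3).
\end{proof}

For a bounded Borel function $\phi$ vanishing outside $[-1,1]$, we set
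\[
\Gamma_s(\phi,\rho):=\frac1s\int\EE_x\Bigl[\phi\Bigl(\frac{\bY_0-\rho}{s}\Bigr)\Bigr]m(x)\vd x .
\]

\begin{lemma}\label{lem:profile}
Let $h\le s\le1$ and $|\rho-r|\le2s$.
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item $\EE|S_s(\phi,\rho)-L\,\Gamma_s(\phi,\rho)|^2\lesssim\Delta/s+s$. If $\phi$ is
smooth, the same bound holds with the supremum over $|\rho-r|\le2s$ inside the
expectation.
\item For $1\le i\le4$ and $|u|\le2$,
$\ |\Gamma_s(K^{(i)},r+su)+\gamma K^{(i-1)}(-u)|\lesssim h/s+s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Phi_j=\phi((\bY_j-\rho)/s)$. By \eqref{eq:tail},
\begin{equation}\label{eq:gauss}
|G(x)|+G_2(x)\lesssim\exp\bigl(-c(x-\rho)^2/s^2\bigr).
\end{equation}
As $\Delta\le s$, Lemma~\ref{lem:sum} shows that $S_s(\phi,\rho)$ is within
$C\sqrt{\Delta/s}$ of $s^{-1}\int Gm\,L_1^x\vd x$ in $L^2(\PP)$. By (F3) and
\eqref{eq:gauss}, replacing $L^x_1$ with $L$ costs at most
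$Cs^{-1}\int|G(x)||x-r|^{1/2}\vd x\lesssim\sqrt s$. This is the first claim.

Let $Z(u):=S_s(\phi,r+su)-L\,\Gamma_s(\phi,r+su)$. Then $-Z'$ is the same expression
with $\phi'$ in place of $\phi$, and $\sup_{|u|\le2}Z^2\lesssim\int_{-2}^2(Z^2+Z'^2)$.
This gives the second claim.

For $\phi=K^{(i)}$, the Cauchy--Schwarz inequality and \eqref{eq:tail} yield
\[
|G(x)-\phi((x-\rho)/s)|\lesssim(h/s)\exp\bigl(-c(x-\rho)^2/s^2\bigr).
\]
Moreover $|m(x)-\sigma_-^{-2}-\gamma\ind{x\ge r}|\lesssim|x-r|$ and $\int\phi=0$. Up to
an error $C(h/s+s)$, the quantity $\Gamma_s(\phi,r+su)$ thus equals
$\gamma\int_{-u}^\infty\phi=-\gamma K^{(i-1)}(-u)$.
\end{proof}

\subsection{The displacement of the edge}\label{sec:profile}

Let $\iota:=(1-K(1/10))/4$, which is smaller than $1/100$. The constants in
Lemma~\ref{lem:profile} do not involve $M_0$. We can therefore fix $M_0=M_0(A)$ such
that, for $n$ large and $H\le s\le2\Delta^{1/8}$,
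\begin{equation}\label{eq:M0}
\text{the error in Lemma~\ref{lem:profile}(ii) is at most }\iota|\gamma|/2 .
\end{equation}
Define
\[
f(u):=\Gamma_H(K'',r+Hu).
\]
On $[-2,2]$, the functions $f$ and $f'$ are within $\iota|\gamma|/2$ of $\gamma K'$ and
$\gamma K''$, and $f''$ is bounded. We have $K'(-1/10)=-K'(1/10)>1/5$, and $K''\le-3/2$
on $[-1/10,1/10]$. Consequently,
\begin{equation}\label{eq:slope}
|f'|\ge|\gamma|\text{ on }[-1/10,1/10],\quad\text{and $f$ has a unique zero $u_n$ in this interval.}
\end{equation}
This applies in particular to the function $\tilde f$ of \eqref{eq:frozen}.

We now compare $f$ with $\tilde f$. The bound has to be almost linear in the distance
between the volatilities, uniformly in $k$.

\begin{lemma}\label{lem:calib}
Let $(\tilde\sigma_-,\tilde\sigma_+)\in\cP$ and $a:=\max_\pm|\tilde\sigma_\pm-\sigma_\pm|$.
Then
\[
\sup_{|u|\le1}|f(u)-\tilde f(u)|\lesssim(a+h)\log(1/h).
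\]
\end{lemma}

\begin{proof}
By translation we may take $r=0$, so that $|\sigma(x)-\tilde\sigma(x)|\le a+A|x|$. Let
$G(x):=\EE_xK''(\bY_0/H-u)$, and mark with a tilde the objects attached to
$\tilde\sigma$. We claim that
\begin{equation}\label{eq:weak}
|G(x)-\tilde G(x)|\lesssim a+|x|+h .
\end{equation}
If $k=1$, then $G=\tilde G$. Assume that $k\ge2$.

For $w\in W^{2,\infty}(\RR)$, the function $\tilde P_tw$ is in $W^{2,\infty}(\RR)$ and
$\partial_t\tilde P_tw=\tilde\cL\tilde P_tw=\tilde P_t\tilde\cL w$. The It\^o formula
with generalized derivatives \cite[Section~2.10]{krylov} gives
\[
P_tw-\tilde P_tw=\int_0^tP_s\Bigl[\Bigl(\frac{\sigma^2}{\tilde\sigma^2}-1\Bigr)
\tilde P_{t-s}\tilde\cL w\Bigr]\vd s .
\]
Hence, with $P:=P_{1/n}$ and $\tilde P:=\tilde P_{1/n}$,
\begin{equation}\label{eq:onestep}
|Pw-\tilde Pw|(x)\lesssim n^{-1}(a+|x|+n^{-1/2})\|\tilde\cL w\|_\infty .
\end{equation}

Fix $\omega\in\RR$ and let $\mathsf e(x):=\exp(\mathrm i\omega x/k)$. The characteristic
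function at $\omega$ of $k^{-1}\sum_{i<k}\xi_{i/n}$ under $\PP_x$ is
$(\mathsf eP)^{k-1}\mathsf e(x)$. Let $w_1:=\mathsf e$, $w_{i+1}:=\mathsf e\,\tilde Pw_i$
and $N_i:=\|\tilde\cL w_i\|_\infty$. The function $v:=\tilde Pw_i$ satisfies $|v|\le1$
and $|\tilde\cL v|\le N_i$. By the Landau inequality, $|v'|\lesssim\sqrt{N_i}$. From
\[
\tilde\cL(\mathsf ev)=\mathsf e\,\tilde\cL v+\tilde\sigma^2\mathsf e'v'
+\tfrac12\tilde\sigma^2\mathsf e''v
\]
we get $\sqrt{N_{i+1}}\le\sqrt{N_i}+C|\omega|/k$. Thus $N_i\lesssim\omega^2$ for
$i\le k$. By \eqref{eq:onestep},
\[
\bigl|(\mathsf eP)^{k-1}\mathsf e-(\mathsf e\tilde P)^{k-1}\mathsf e\bigr|(x)
=\Bigl|\sum_{i=1}^{k-1}(\mathsf eP)^{k-1-i}\mathsf e\,(P-\tilde P)w_i\Bigr|(x)
\lesssim\Delta\omega^2(a+|x|+\sqrt\Delta).
\]
The noise multiplies both characteristic functions by the same factor, which is at
most $1$. Since $K''$ is smooth with compact support and $\Delta\le4h^2\le4H^2$, Fourier
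inversion gives \eqref{eq:weak}.

Finally, $f(u)-\tilde f(u)=H^{-1}\int(Gm-\tilde G\tilde m)\vd x$. We use \eqref{eq:weak}
for $|x|\le CH\sqrt{\log(1/h)}$, and \eqref{eq:gauss} elsewhere.
\end{proof}

\subsection{A stable limit theorem}

The next statement is a particular case of \cite[Theorem~IX.7.28]{JS}.

\begin{proposition}\label{prop:jacod}
Let $\zeta^n_j$ be $\cG_{j+1}$-measurable and centered given $\cG_j$, with
$\sum_{j<J}\EE|\zeta_j^n|^4\to0$. Assume that for each $t\le1$ and $Z\in\{W,B\}$, in
probability,
\[
\sum_{j<\lfloor t/\Delta\rfloor}\EE\bigl[|\zeta^n_j|^2\,\big|\,\cG_j\bigr]\to L^r_t
\quad\text{and}\quad
\sum_{j<\lfloor t/\Delta\rfloor}\EE\bigl[\zeta^n_j(Z_{(j+1)\Delta}-Z_{j\Delta})\,\big|\,\cG_j\bigr]\to0 .
\]
Then $\sum_{j<J}\zeta^n_j$ converges stably to $\sqrt L\,\cN$, where $\cN$ is a unit
Gaussian variable independent of $(W,B)$.
\end{proposition}

\section{Proofs of the asymptotic behavior of the estimator}\label{sec:proofs}

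We fix $\lambda>0$. Statements in probability about the estimator are understood in
restriction to $\{L\ge\lambda\}$. In Sections~\ref{sec:loc}--\ref{sec:rate}, they are
uniform over $\fM$.

\subsection{Localization of the edge}\label{sec:loc}

\begin{lemma}\label{lem:loc}
We have $\rho_*-r=O_\PP(h)$. If $\Delta/h\to0$, then with probability tending to one,
$|\rho_*-r|<H/10$ and $S_H(K'',\rho_*)=0$.
\end{lemma}

\begin{proof}
Let $E_l$ be the event on which
\[
\bigl|S_{s_l}(K',\rho)+\gamma LK((\rho-r)/s_l)\bigr|\le\iota|\gamma|L
\]
for all $\rho\in[-A,A]$ if $l=0$, and for all $|\rho-r|\le2s_l$ if $l\ge1$.

We first consider $E_0$. Under \eqref{eq:unif}, $S_{s_0}(K',\rho)$ differs by at most
$C\Delta^{2/5}s_0^{-2}=o(1)$ from
\[
\frac1{s_0}\int_0^1K'\Bigl(\frac{\xi_t-\rho}{s_0}\Bigr)\vd t
=-\gamma LK\Bigl(\frac{\rho-r}{s_0}\Bigr)+\int K'(y)R(\rho+s_0y)\vd y ,
\]
where $R(x):=m(x)L^x_1-\gamma L\ind{x\ge r}$. The function $R$ is continuous. By (F3) and
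the Kolmogorov criterion, its H\"older norm of order $1/3$ on $[-A-1,A+1]$ is bounded in
probability. Since $\int K'=0$, the last integral tends to $0$ uniformly in $\rho$.
Hence $\PP(E_0^c,L\ge\lambda)\to0$. For $l\ge1$, Lemma~\ref{lem:profile} and
\eqref{eq:M0} give
\begin{equation}\label{eq:El}
\PP(E_l^c,\ L\ge\lambda)\lesssim\lambda^{-2}(\Delta/s_l+s_l).
\end{equation}

Suppose that $E_l$ holds, and that $l=0$ or $|\rho_{l-1}-r|\le s_l$. The interval on
which $\rho_l$ is sought then contains $r$, and lies in the range covered by $E_l$.
Comparing the values at $\rho_l$ and at $r$, we get
$K((\rho_l-r)/s_l)\ge1-2\iota>K(1/10)$. Thus $|\rho_l-r|<s_l/10$. By induction, this
inequality holds on $E_0\cap\dots\cap E_l$.

Let $M\ge M_0$ and let $l$ be the last index with $s_l\ge Mh$, so that $s_l<2Mh$. The
later steps move the estimate by at most $s_l$ in total. Summing \eqref{eq:El} over the
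dyadic scales, we obtain
\[
\PP(|\rho_*-r|>3Mh,\ L\ge\lambda)\lesssim\lambda^{-2}\frac{\Delta}{Mh}+o(1).
\]
As $\Delta\le h$, the first claim follows.

If $\Delta/h\to0$, all the events $E_l$ hold with probability tending to one. Then
$|\rho_*-r|<H/10$ and $|\rho_{\bar l-1}-r|<H/5$. So $\rho_*$ is an interior maximizer of
$|S_H(K',\cdot)|$, with a nonzero value, and the derivative vanishes there.
\end{proof}

\subsection{Estimation of the displacement}

\begin{lemma}\label{lem:u}
We have $\hat u-u_n=o_\PP(\sqrt{\Delta/h})$.
\end{lemma}

\begin{proof}
By \eqref{eq:scales}, $\sqrt{\Delta/h}\ge\sqrt h$. If $k=1$, then $\hat u=0$ is the zero
of $\tilde f$ for $\tilde\sigma_\pm=\sigma_\pm$. Lemma~\ref{lem:calib} and
\eqref{eq:slope} give $|u_n|\lesssim h\log(1/h)$. If $k\ge2$, they give
\[
|\hat u-u_n|\lesssim\bigl(\max_\pm|\hat\sigma_\pm-\sigma_\pm|+h\bigr)\log(1/h).
\]
It remains to show that $v_\pm=\sigma_\pm^2+O_\PP(s_*)$ in \eqref{eq:vol}, where
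$s_*=h^{2/3}$ and $\Delta\asymp h^2$. We treat $v_+$, the other side being symmetric.

By Lemma~\ref{lem:loc}, with probability tending to one, $\bar\rho$ is one of at most five
deterministic points within $s_*/5$ of $r$. We may thus regard $I_+$ as deterministic.
Let $N$ be the number of $j<J-2$ with $\bY_j\in I_+$. We apply
Lemma~\ref{lem:profile}(i) at the scale $s_*$ and at the midpoint of $I_+$, with
$\phi=\ind{[-1/2,1/2]}$. By \eqref{eq:tail}, the corresponding $\Gamma_{s_*}$ lies in
$[c,C]$. Hence $\Delta\,\EE N\lesssim s_*$, and $\Delta N\ge c\lambda s_*$ with
probability tending to one.

The difference $\bY_{j+2}-\bY_{j+1}$ is the sum of a centered Gaussian variable of
variance $2\tau^2/k$ and of $\int\pi(t)\vd\xi_t$. Here $\pi$ is a deterministic
triangular weight on $[(j+1)\Delta,(j+3)\Delta]$, with $\int\pi^2=c_k\Delta$. By (F2)
and the Lipschitz property of $\sigma$,
\[
\EE[Q_j\mid\cG_{j+1}]=c_k\Delta\bigl(\sigma_+^2+O(s_*)\bigr)
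\qquad\text{if }\xi_{(j+1)\Delta}-r\in[s_*/2,3s_*].
\]
As $\Delta^{2/5}=o(s_*)$, under \eqref{eq:unif} this condition is met whenever
$\bY_j\in I_+$.

The variables $\ind{\bY_j\in I_+}(Q_j-\EE[Q_j\mid\cG_{j+1}])$ are orthogonal when their
indices differ by $2$ or more. Their sum therefore has a second moment at most
$C\Delta^2\EE N\lesssim\Delta s_*$. Altogether,
$v_+-\sigma_+^2=O_\PP(s_*+\sqrt{\Delta/s_*})=O_\PP(s_*)$.
\end{proof}

\subsection{The rate of convergence}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Passing to subsequences, we may assume that $\Delta/h$ either stays away from $0$ or
tends to $0$. In the first case $h=O(\delta_n)$, and the result follows from
Lemma~\ref{lem:loc} and $|\hat u|\le1/10$.

In the second case, let $F(u):=S_H(K'',r+Hu)$ and $u_*:=(\rho_*-r)/H$. Since
$h^2\le\Delta$ and $f(u_n)=0$, Lemma~\ref{lem:profile}(i) gives
\begin{equation}\label{eq:F}
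|F(u_n)|+\sup_{|u|\le1}|F'(u)-Lf'(u)|=O_\PP(\sqrt{\Delta/h}).
\end{equation}
With probability tending to one, $|u_*|<1/10$ and $F(u_*)=0$ by Lemma~\ref{lem:loc}, and
$|F'|\ge|\gamma|\lambda/2$ on $[-1/10,1/10]$ by \eqref{eq:slope}. The mean value theorem
yields
\begin{equation}\label{eq:ustar}
u_*-u_n=O_\PP(\sqrt{\Delta/h}).
\end{equation}
Now $\hat r-r=H(u_*-u_n)-H(\hat u-u_n)$ and $H\sqrt{\Delta/h}\asymp\delta_n$. We conclude
with Lemma~\ref{lem:u}.
\end{proof}

\subsection{The limit law}

We turn to Theorem~\ref{thm:clt}. Since $n\tau\to\infty$, we have $\Delta/h\to0$ and
$h=\tau/\sqrt k$. Let
\[
g(y):=K''\Bigl(\frac{y-r}{H}-u_n\Bigr)\qquad\text{and}\qquad G(x):=\EE_xg(\bY_0).
\]
By \eqref{eq:F}, \eqref{eq:ustar}, Lemma~\ref{lem:u} and the bound on $f''$,
\begin{equation}\label{eq:lin}
\hat r-r=-\frac{\Delta\sum_{j<J}g(\bY_j)}{Lf'(u_n)}+o_\PP(\delta_n),
\qquad
S_H(K''',\rho_*)=-Lf'(u_n)+o_\PP(1).
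\end{equation}

\emph{A martingale decomposition.} Let $U=\psi(-\Delta\cL)G$ be as in
Lemma~\ref{lem:sum}. We claim that, for every $\epsilon>0$,
\begin{equation}\label{eq:U}
\|U\|_\infty\lesssim1,\qquad \int U^2\lesssim H,\qquad \int_{|x-r|>\epsilon}U^2=o(H).
\end{equation}
The second bound follows from \eqref{eq:gauss}. Since $y(1-\psi(y))^2$ is bounded, the
function $v:=G-U$ satisfies $\int v'^2\lesssim H/\Delta$. Hence
$\|v\|_\infty^2\le2\|v\|_2\|v'\|_2\lesssim H/\sqrt\Delta\lesssim1$, which is the first
bound. For the third, note that $\psi(y)$ is a continuous function of $e^{-y}\in[0,1]$,
so it is a uniform limit of polynomials in $e^{-y}$. Up to an arbitrarily small multiple
of $\sqrt H$ in $L^2$, we may thus replace $U$ by a fixed linear combination of functions
$P_{i\Delta}G$. Each of these is $O(\exp(-c_i(x-r)^2/\Delta))$ by (F2) and
\eqref{eq:gauss}. This proves \eqref{eq:U}.

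Next, let $U_0$ vanish at $-\infty$ and satisfy $U_0'(x)=-2\int_{-\infty}^xGm$. Then
$\cL U_0=-G$. Because $\int Gm=Hf(u_n)=0$, \eqref{eq:gauss} gives
\begin{equation}\label{eq:U0}
|U_0'(x)|\lesssim H\exp\bigl(-c(x-r)^2/H^2\bigr)\qquad\text{and}\qquad|U_0|\lesssim H^2 .
\end{equation}
Take $\Phi_j=g(\bY_j)$ in \eqref{eq:zetaprime}, and set
$\zeta_j:=\zeta'_j+\int_{j\Delta}^{(j+1)\Delta}U_0'(\xi_s)\vd\xi_s$. For $j\ge1$ these are
martingale differences. By the It\^o formula,
\begin{equation}\label{eq:mart}
\Delta g(\bY_j)=\zeta_j-\Psi(\xi_{(j+1)\Delta})+\Psi(\xi_{j\Delta}),
\qquad\Psi:=U_0+\Delta U .
\end{equation}
As $|\Psi|\lesssim\Delta=o(\sqrt{\Delta H})$, we obtain
$\Delta\sum_{j<J}g(\bY_j)=\sum_{1\le j<J}\zeta_j+o(\sqrt{\Delta H})$.

\smallskip
\emph{Conditional moments.} For $p\in\{2,4\}$, let $V_p(x):=\Delta^{-p}\EE_x|\zeta_0|^p$.
The functions $g$, $G$, $U$ and $U_0'^2/\Delta$ are bounded. By the
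Burkholder--Davis--Gundy inequality,
\[
V_p(x)\lesssim\EE_xg(\bY_0)^2+U(x)^2+P_\Delta(U^2)(x)
+\frac1\Delta\int_0^\Delta P_s\Bigl(G^2+\frac{U_0'^2}{\Delta}\Bigr)(x)\vd s .
\]
We combine \eqref{eq:gauss}, \eqref{eq:U} and \eqref{eq:U0} with the symmetry of $P_s$ and
(F2). This gives
\begin{equation}\label{eq:V}
V_p\lesssim1,\qquad\int V_p\lesssim H,\qquad\int_{|x-r|>\epsilon}V_2=o(H).
\end{equation}

Let $\nu_n:=H^{-1}\int V_2m$. It is bounded above by \eqref{eq:V}, and it is also bounded
away from $0$. Indeed, given the path $\xi$, the variance of $\zeta_0/\Delta$ is that of
$K''(y+\cN/M_0)$, where $y=(\bar\xi-r)/H-u_n$ and $\bar\xi:=k^{-1}\sum_{i<k}\xi_{i/n}$.
This variance is a fixed positive continuous function of $y$. If $|x-r|\le H$, then
$|y|\le C$ with $\PP_x$-probability at least $1/2$. So $V_2\ge c$ on $[r-H,r+H]$.

\smallskip
\emph{Convergence.} We apply Proposition~\ref{prop:jacod} to
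$\zeta_j^n:=\ind{j\ge1}\zeta_j/\sqrt{\Delta H\nu_n}$. By (F1) and \eqref{eq:V},
$\sum_j\EE|\zeta_j^n|^4\lesssim\Delta/H\to0$. Lemma~\ref{lem:sum}, applied to
$\Phi_j=V_2(\xi_{j\Delta})$, gives
\begin{equation}\label{eq:bracket}
\sum_{j<\lfloor t/\Delta\rfloor}\EE\bigl[|\zeta_j^n|^2\mid\cG_j\bigr]
=\frac{\int V_2m\,L_t^x\vd x}{\int V_2m\vd x}+O_\PP(\sqrt{\Delta/H}).
\end{equation}
This tends to $L^r_t$ in probability, by (F3) and the last bound in \eqref{eq:V}.

The covariations with $W$ and $B$ are bounded by
$CH^{-1/2}\Delta\sum_{j\ge1}V_2(\xi_{j\Delta})^{1/2}$. We split this sum according to
whether $|\xi_{j\Delta}-r|\le\epsilon$ or not. By the Cauchy--Schwarz inequality, (F1) and
\eqref{eq:V}, its expectation is at most $C\sqrt\epsilon+o(1)$, for every $\epsilon>0$.

Hence $\Delta\sum_jg(\bY_j)/\sqrt{\Delta H\nu_n}$ converges stably to $\sqrt L\,\cN$. With
\eqref{eq:lin}, and since $\lambda$ is arbitrary, this proves the first convergence in
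Theorem~\ref{thm:clt}, with $\kappa_n:=\sqrt{\Delta H\nu_n}/(\delta_n|f'(u_n)|)$.

\subsection{The standard error}

By \eqref{eq:lin}, the second convergence follows once we know that
\begin{equation}\label{eq:Vhat}
\hat V/(\Delta H\nu_n)\longrightarrow L\quad\text{in probability.}
\end{equation}

Let $\Phi$ be a nonnegative bounded block functional with $\int\EE_x\Phi_0\vd x\lesssim H$.
By (F1), we have $\Delta\sum_{j\ge1}\EE\Phi_j\lesssim H$ and
$\Delta\sum_{i=1}^q\EE[\Phi_{j+i}\mid\cG_{j+1}]\lesssim\Delta+H\sqrt{q\Delta}$. Expanding
the squares, we find
\begin{equation}\label{eq:batch}
\sum_\cB\EE\Bigl(\Delta\sum_{j\in\cB}\Phi_j\Bigr)^2\lesssim H(\Delta+H\sqrt{q\Delta})=o(H^2).
\end{equation}
We now regard $\hat V^{1/2}$ as the Euclidean norm of the vector of batch sums, and modify
this vector twice.

First, $|K''((y-\rho_*)/H)-g(y)|\lesssim|u_*-u_n|\ind{|y-r|\le2H}$ when $|u_*|\le1$. By
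\eqref{eq:ustar} and \eqref{eq:batch}, replacing the batch sums with
$\Delta\sum_{j\in\cB}g(\bY_j)$ changes the norm by $o_\PP(\sqrt{\Delta H})$.

Second, we replace these sums with $\sum_{j\in\cB}\zeta_j$. By \eqref{eq:mart}, the
differences are the increments of $\Psi(\xi)$ over the batches. By (F1) and \eqref{eq:U},
the part $\Delta U$ contributes at most $C\Delta H(\sqrt\Delta+1/q)$ to the expected squared
norm. For the part $U_0$, we use
\[
|U_0(y)-U_0(x)|^2\lesssim H^2\Bigl|\int_x^y|U_0'(z)|\vd z\Bigr|
\qquad\text{and}\qquad\int|U_0'|\lesssim H^2 .
\]
By (F1) and (F2), a given point $z$ lies between the values of $\xi$ at the two ends of the
$l$-th batch with probability at most $C/\sqrt l$. This part therefore contributes at most
$CH^4/\sqrt{q\Delta}\lesssim\Delta H/\sqrt q$. Both contributions are $o(\Delta H)$.

Finally, the variables $(\sum_{j\in\cB}\zeta_j)^2-\sum_{j\in\cB}\EE[\zeta_j^2\mid\cG_j]$ are
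martingale differences in $\cB$. By the Rosenthal inequality, the variance of their sum is
at most
\[
C\sum_j\EE\zeta_j^4+C\Delta^2\sum_\cB\EE\Bigl(\Delta\sum_{j\in\cB}V_2(\xi_{j\Delta})\Bigr)^2 ,
\]
which is $o(\Delta^2H^2)$ by \eqref{eq:V} and \eqref{eq:batch}. With \eqref{eq:bracket},
this proves \eqref{eq:Vhat} and completes the proof of Theorem~\ref{thm:clt}.

\section{Optimality of the rate}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. By translation we take $r=0$, and we work under $\PP_0$.
The constants may now depend on $x_0\ne0$.

Translating the whole path by $\delta$ moves the threshold by $\delta$, but is easily
detected. We translate it only when it is close to $0$. Switching the translation on and
off then has a cost in entropy, which we balance against its visibility in the data.

\subsection{A local translation of the path}

Let $\ell_0\ge\delta$ be a length, chosen in Section~\ref{sec:choice}, which tends to $0$ as
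$n\to\infty$. We set
\[
\ell(t):=\bigl(\ell_0^2+\operatorname{dist}(t,n^{-1}\mathbb Z)\bigr)^{1/2},\qquad
\cI:=\int_0^1\frac{\mathrm dt}{\ell(t)^3}\le\min\Bigl\{\frac1{\ell_0^3},\frac{4n}{\ell_0}\Bigr\}.
\]
The function $\ell^2$ is $1$-Lipschitz, and $\ell<|x_0|/2$ for $n$ large.

Let $T_0:=0$. Let $T_j'$ be the first zero of $\xi$ after $T_j$, and $T_{j+1}$ the first
time after $T_j'$ at which $|\xi_t|=\ell(t)$. Only finitely many of these times are in
$[0,1]$. We define an adapted process $\eta$ with values in $[0,1]$ and $\eta_0=1$. On
$[T_j',T_{j+1}]$ it vanishes. On $[T_j,T_j')$ it solves the linear equation reflected
at $1$
\begin{equation}\label{eq:eta}
\dot\eta_t=-2A^2\,\frac{\eta_t}{\xi_t^2}\,\ind{|\xi_t|<\ell(t)}
+\frac1{\ell(t)^2}\,\ind{|\xi_t|\ge\ell(t),\ \eta_t<1}.
\end{equation}
Since $\log|\xi|$ tends to $-\infty$ at $T_j'$, the integral of $\xi^{-2}$ diverges there.
Thus $\eta$ decreases to $0$ as $t\uparrow T_j'$, and $\eta$ is absolutely continuous. The
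translated path is
\[
\xi'_t:=\xi_t+\delta(1-\eta_t).
\]
Let $\vartheta$ be the first time at which $0<|\xi_t|\le\delta\eta_t$. Before $\vartheta$,
the processes $\xi'-\delta=\xi-\delta\eta$ and $\xi$ have the same sign. Hence
\begin{equation}\label{eq:xiprime}
\mathrm d\xi'_t=\sigma(\xi'_t-\delta)\vd W_t-\delta\dot\eta_t\vd t\quad\text{for }t<\vartheta,
\qquad\xi_0'=x_0 .
\end{equation}
On $\{\vartheta>1\}$, the visits of $\xi'$ to $\delta$ and those of $\xi$ to $0$ all occur
in the intervals $[T_j',T_{j+1}]$, where $\xi'=\xi+\delta$. On this event, the local time
of $\xi'$ at $\delta$ is therefore equal to $L$.

\subsection{The cost of the translation}

\begin{lemma}\label{lem:cost}
We have $\PP(\eta_t<1)\lesssim\ell(t)$ for $t\le1$. Moreover,
\[
\EE\int_0^1\dot\eta_t^2\vd t\lesssim\cI\qquad\text{and}\qquad
\PP(\vartheta\le1)\lesssim\delta^2\cI .
\]
\end{lemma}

\begin{proof}
The explicit density of the Oscillating Brownian motion \cite{KW} is bounded by
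$Ct^{-1/2}\exp(-c(y-x_0)^2/t)$. Since $x_0\ne0$,
\begin{equation}\label{eq:small}
\PP(|\xi_t|\le z)\lesssim z\qquad\text{for all $t\le1$ and $z>0$.}
\end{equation}

Let $z:=\sqrt3\,\ell(t)$ and $I:=[\max\{0,t-2\ell(t)^2\},t]$. For $s\in I$ we have
$\ell(s)^2\le\ell(t)^2+t-s\le z^2$. Suppose that $|\xi_s|\ge\ell(s)$ throughout $I$. Either
$0\in I$, or $\int_I\ell^{-2}\ge\log3>1$. In both cases \eqref{eq:eta} gives $\eta_t=1$. So
$\eta_t<1$ requires that $|\xi_s|\le z$ for some $s\in I$. By the strong Markov property and
the Chebyshev inequality, this event has probability at most
$\frac43\PP(|\xi_t|\le(1+2A)z)$. The first claim follows from \eqref{eq:small}.

Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. We
consider
\[
\Lambda_t:=\frac{\eta_t^2}{\xi_t^2}\,\chi\Bigl(\frac{\xi_t}{\ell(t)}\Bigr)
\quad\text{on }[T_j,T_j'),\qquad\Lambda_t:=0\quad\text{on }[T_j',T_{j+1}].
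\]
It is nonnegative and vanishes at each $T_j$, including $T_0$. Where $|\xi|<\ell$, its It\^o
drift is $(3\sigma(\xi)^2-4A^2)\eta^2\xi^{-4}\le-\eta^2\xi^{-4}$. Where $|\xi|\ge\ell$, the
drift is at most $C\ell^{-4}\ind{|\xi|\le2\ell}$, because $\dot\eta\le\ell^{-2}$ and
$|\dot\ell|\le1/\ell$.

We apply the It\^o formula on each interval $[T_j,T_j')$, localize, use the Fatou lemma and
sum over $j$. For every stopping time $\theta\le1$, this gives
\begin{equation}\label{eq:lyap}
\EE\Lambda_\theta+\EE\int_0^\theta\frac{\eta_t^2}{\xi_t^4}\ind{0<|\xi_t|<\ell(t)}\vd t
\lesssim\int_0^1\frac{\PP(|\xi_t|\le2\ell(t))}{\ell(t)^4}\vd t\lesssim\cI .
\end{equation}
With $\theta=1$, this bounds the energy of the first term in \eqref{eq:eta}. The second term
contributes at most $\int_0^1\ell(t)^{-4}\PP(\eta_t<1)\vd t\lesssim\cI$.

Finally, $\eta$ vanishes just after each zero of $\xi$, so the infimum defining $\vartheta$
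is attained. On $\{\vartheta\le1\}$ we have
$0<|\xi_\vartheta|\le\delta\eta_\vartheta\le\ell_0$, hence
$\Lambda_\vartheta\ge\delta^{-2}$. The last claim is \eqref{eq:lyap} with
$\theta=\vartheta\wedge1$.
\end{proof}

\subsection{The three regimes}\label{sec:choice}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Y_i':=\xi'_{i/n}+\tau\varepsilon_i$. We pass from $\mathsf Q_0$ to $\mathsf Q_\delta$
in three steps.

Given $\xi$, the vectors $Y$ and $Y'$ are Gaussian. Their means differ by at most $\delta$
in each coordinate, and only at the indices $i$ with $\eta_{i/n}<1$. By
Lemma~\ref{lem:cost}, the expected number of such indices is at most $Cn\ell_0$. The
distance between the laws of $(Y,L)$ and $(Y',L)$ is therefore at most
$C\min\{n\ell_0,\ \delta\sqrt{n\ell_0}/\tau\}$.

Let $\xi''$ equal $\xi'$ up to $\vartheta$, and solve
$\mathrm d\xi''=\sigma(\xi''-\delta)\vd W$ afterwards. Let $Y''$ be its noisy observations
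and $L''$ its local time at $\delta$. Then $(Y'',L'')=(Y',L)$ on $\{\vartheta>1\}$, whose
complement has probability at most $C\delta^2\cI$.

By \eqref{eq:xiprime}, the Girsanov theorem and uniqueness in law, the relative entropy of
the law of $\xi''$ with respect to the law of $\xi$ under $\PP_\delta$ is at most
$\frac12A^2\delta^2\,\EE\int_0^1\dot\eta_t^2\vd t\lesssim\delta^2\cI$. With the Pinsker
inequality, we arrive at
\[
\|\mathsf Q_0-\mathsf Q_\delta\|_{\mathrm{TV}}\lesssim
\min\Bigl\{n\ell_0,\frac{\delta\sqrt{n\ell_0}}{\tau}\Bigr\}+\delta^2\cI+\delta\sqrt{\cI}.
\]

It remains to choose $\ell_0$.
\begin{itemize}[noitemsep]
\item[\textbf{R1)}] Take $\ell_0=\delta$. Then $n\ell_0=\delta/\delta_n$ and
$\delta^2\cI\le4\delta/\delta_n$.
\item[\textbf{R2)}] Take $\ell_0=\tau$. Then $n\ell_0/\tau^2=\delta_n^{-2}$ and
$\cI\le4n/\tau=4\delta_n^{-2}$.
\item[\textbf{R3)}] Take $\ell_0=\tau^{1/2}n^{-1/4}$. Then
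$n\ell_0/\tau^2=\ell_0^{-3}=\delta_n^{-2}$ and $\cI\le\delta_n^{-2}$.
\end{itemize}
In each case $\delta\le\ell_0$ and $\ell_0\to0$, and \eqref{eq:tv} follows.

An estimator cannot be at a distance smaller than $\delta/2$ from both $0$ and $\delta$.
Hence, for any $\tilde r$,
\[
\sum_{r'\in\{0,\delta\}}\PP_{r'}\bigl(|\tilde r-r'|\ge\delta/2,\ L_1^{r'}\ge\lambda\bigr)
\ge\PP_0(L\ge\lambda)-\|\mathsf Q_0-\mathsf Q_\delta\|_{\mathrm{TV}} .
\]
We take $\delta=2c\delta_n$ with $c$ small enough.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} R.~Altmeyer and J.~Chorowski. Estimation error for occupation time functionals
of stationary Markov processes. \emph{Stochastic Process. Appl.} 128 (2018).

\bibitem{AD} A.~Amiri and S.~Dachian. On smooth change-point location estimation for Poisson
processes. \emph{Stat. Inference Stoch. Process.} 24 (2021).

\bibitem{bergholm} F.~Bergholm. Edge focusing. \emph{IEEE Trans. Pattern Anal. Mach.
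Intell.} 9 (1987).

\bibitem{BM} M.~Bibinger and M.~Madensoy. Change-point inference on volatility in noisy
It\^o semimartingales. \emph{Stochastic Process. Appl.} 129 (2019).

\bibitem{BHR} J.~Brutsche, S.~Hahn and A.~Rohde. Self-organized regime switching in
null-recurrent dynamics. arXiv:2604.25368 (2026).

\bibitem{BR} J.~Brutsche and A.~Rohde. The level of self-organized criticality in
oscillating Brownian motion: $n$-consistency and stable Poisson-type convergence of the MLE.
Preprint (2025).

\bibitem{davies} E.~B.~Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge
University Press, 1989.

\bibitem{GJ} A.~Gloter and J.~Jacod. Diffusions with measurement errors, I and II.
\emph{ESAIM Probab. Stat.} 5 (2001).

\bibitem{GTZ} A.~Goldenshluger, A.~Tsybakov and A.~Zeevi. Optimal change-point estimation
from indirect observations. \emph{Ann. Statist.} 34 (2006).

\bibitem{JLMPV} J.~Jacod, Y.~Li, P.~A.~Mykland, M.~Podolskij and M.~Vetter. Microstructure
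noise in the continuous case: the pre-averaging approach. \emph{Stochastic Process. Appl.}
119 (2009).

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes},
2nd ed. Springer, 2003.

\bibitem{KW} J.~Keilson and J.~A.~Wellner. Oscillating Brownian motion. \emph{J. Appl.
Probab.} 15 (1978).

\bibitem{krylov} N.~V.~Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{kut} Y.~A.~Kutoyants. On identification of the threshold diffusion processes.
\emph{Ann. Inst. Statist. Math.} 64 (2012).

\bibitem{legall} J.-F.~Le Gall. One-dimensional stochastic differential equations involving
the local times of the unknown process. In \emph{Stochastic Analysis and Applications},
Lecture Notes in Math. 1095. Springer, 1984.

\bibitem{LP18} A.~Lejay and P.~Pigato. Statistical estimation of the Oscillating Brownian
Motion. \emph{Bernoulli} 24 (2018).

\bibitem{LP19} A.~Lejay and P.~Pigato. A threshold model for local volatility: evidence of
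leverage and mean reversion effects on historical data. \emph{Int. J. Theor. Appl. Finance}
22 (2019).

\bibitem{LP20} A.~Lejay and P.~Pigato. Maximum likelihood drift estimation for a threshold
diffusion. \emph{Scand. J. Stat.} 47 (2020). arXiv:1803.05408.

\bibitem{MP} S.~Mazzonetto and P.~Pigato. Drift estimation of the threshold
Ornstein--Uhlenbeck process from continuous and discrete observations. \emph{Statist.
Sinica} 34 (2024). arXiv:2008.12653.

\bibitem{mueller} H.-G.~M\"uller. Change-points in nonparametric regression analysis.
\emph{Ann. Statist.} 20 (1992).

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed.
Springer, 1999.

\bibitem{SC} F.~Su and K.-S.~Chan. Quasi-likelihood estimation of a threshold diffusion
process. \emph{J. Econometrics} 189 (2015).

\bibitem{TW} A.~Thalmaier and F.-Y.~Wang. Gradient estimates for harmonic functions on
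regular domains in Riemannian manifolds. \emph{J. Funct. Anal.} 155 (1998).

\bibitem{tong} H.~Tong. \emph{Threshold Models in Non-linear Time Series Analysis}.
Springer, 1983.

\end{thebibliography}

\end{document}
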